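\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Val}{\mathit{Val}}
\newcommand{\Com}{\mathit{Com}}
\newcommand{\Store}{\mathit{Store}}
\newcommand{\emp}{\mathit{emp}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\Get}[2]{\mathit{get}_{#1}(#2)}
\newcommand{\Put}[3]{\mathit{set}_{#1}(#2,#3)}
\newcommand{\upd}[3]{\mathit{upd}_{#1}(#2,#3)}
\newcommand{\lkp}[2]{\mathit{lkp}_{#1}(#2)}
\newcommand{\rec}[2]{\langle #1:#2\rangle}
\newcommand{\den}[1]{\lfloor #1\rfloor}
\newcommand{\sat}[1]{\lvert #1\rvert}
\newcommand{\oD}{\omega_D}
\newcommand{\oS}{\omega_S}
\newcommand{\oC}{\omega_C}
\newcommand{\oT}{\omega_{\mathbb{S}D}}
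\newcommand{\limp}{\lambda_{\mathit{imp}}}
\newcommand{\rn}[1]{(\mathit{#1})}

\title{Intersection Types from Evaluations\\
in a Computational lambda-Calculus with Global Store}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De'Liguoro and Treglia proved that a closed computation of their imperative
lambda-calculus converges if and only if it has the intersection type
$\oS\to\oD\times\oS$. We give a simpler proof for the same calculus and type
system. The typing of a convergent computation is read off its evaluation: the
type of a value at a given time lists the calls of that value which are still
to come. One induction verifies this typing, with no subject expansion,
generation lemma or substitution lemma. The converse is a short computability
argument.
\end{abstract}

\section{Introduction}

Intersection types describe the behaviour of untyped programs precisely enough
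to characterize termination. De'Liguoro and Treglia \cite{dLT} carried this
over to $\limp$, a computational $\lambda$-calculus in the sense of Moggi
\cite{Moggi} whose programs read and write a global store of functions. Their
system has idempotent intersections and subtyping in the style of \cite{BCD}.
Their main theorem says that, for every closed computation $M$,
\[
M\Downarrow \quad\Longleftrightarrow\quad {}\vdash M:\oS\to\oD\times\oS ,
\]
where $M\Downarrow$ means that $M$ returns a result from every closed store.

Most of the proof in \cite{dLT} serves the implication from left to right. It
types the final configuration and moves that typing backwards, one reduction
step at a time. To do so it must invert typing derivations, invert subtyping,
undo substitutions and rearrange typed stores. Later intersection type systems
for store and other effects \cite{AKR,GTV,Heijltjes} also obtain typings by
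moving them backwards along reductions.

We choose all the types in advance instead. A terminating evaluation makes
finitely many function calls. At time $i$, we give a closed value $V$ one arrow
type for each call of $V$ after time $i$. That arrow describes the argument and
the store when the call starts, and the result when it returns. These times are
later than $i$, so the definition is well founded, even with self-application or
recursion through the store. The type depends only on the value and the time,
so we never have to trace how a value was copied or where it was stored. It
remains to check that each of the four evaluation rules is matched by the
corresponding typing rule. No typing derivation is ever taken apart in this
check.

This construction is the contribution of the paper. For the implication from
right to left we keep the method of \cite{dLT}, which is Tait's \cite{Tait},
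and apply it directly to the big-step semantics.

\paragraph{Contents}
Sections \ref{sec:calculus}, \ref{sec:convergence} and \ref{sec:system} recall
from \cite{dLT} the calculus, its convergence predicate and its type system.
Section \ref{sec:timed} builds the typing of an evaluation, and Section
\ref{sec:characterization} proves the theorem. In Section \ref{sec:related} we
compare the proof with earlier ones.

\medskip
Only basic facts about $\lambda$-terms are assumed. We take definitions from
\cite{dLT}, but use none of its results, nor any other cited result.

\section{The imperative $\lambda$-calculus}\label{sec:calculus}

Let $\ell$ range over a denumerable set of locations.

\begin{definition}[Terms]
Values and computations are given by
\[
\begin{array}{rcl}
\Val\ni U,V,W &::=& x \mid \lambda x.M\\[1mm]
\Com\ni L,M,N &::=& [V] \mid M\star V \mid \Get{\ell}{\lambda x.M}
   \mid \Put{\ell}{V}{M}.
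\end{array}
\]
\end{definition}

We write $Q$ for a term of either sort and $\equiv$ for identity up to renaming
of bound variables. The closed terms form the sets $\Val^0$ and $\Com^0$. Every
closed value is an abstraction.

A \emph{closing substitution} $\rho$ maps all variables to closed values.
Applying it to $Q$ gives a closed term $Q\rho$. The substitution $\rho^W_x$
sends $x$ to $W\in\Val^0$ and agrees with $\rho$ elsewhere. Since the
substituted values are closed,
\begin{equation}\label{eq:subst}
(\lambda x.N)\rho\equiv\lambda x.N' \quad\text{implies}\quad
N'[W/x]\equiv N\rho^W_x .
\end{equation}

\section{Operational semantics and convergence}\label{sec:convergence}

Stores are presented in \cite{dLT} by an equational theory.

\begin{definition}[Stores]\label{def:stores}
Store terms $s,t$ and lookup terms $u$ are given by
\[
s ::= \emp \mid \upd{\ell}{u}{s}
\qquad\qquad
u ::= V \mid \lkp{\ell}{s}\quad(\ell\in\dom(s)),
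\]
where $\dom(\emp)=\emptyset$ and
$\dom(\upd{\ell}{u}{s})=\{\ell\}\cup\dom(s)$. Provable equality is the
congruence generated by the following axioms, where $\ell\neq\ell'$:
\begin{enumerate}
\item $\lkp{\ell}{\upd{\ell}{u}{s}}=u$
\item $\lkp{\ell}{\upd{\ell'}{u}{s}}=\lkp{\ell}{s}$
\item $\upd{\ell}{\lkp{\ell}{s}}{s}=s$
\item $\upd{\ell}{U}{\upd{\ell}{W}{s}}=\upd{\ell}{U}{s}$
\item $\upd{\ell}{U}{\upd{\ell'}{W}{s}}=\upd{\ell'}{W}{\upd{\ell}{U}{s}}$.
\end{enumerate}
The store terms built from closed values form the set $\Store^0$.
\end{definition}

We need only the fact that lookup behaves as in a finite map. Define a map
$\den{s}:\dom(s)\to\Val$ and a value $\den{u}$ by
\[
\den{\emp}=\emptyset,\quad
\den{\upd{\ell}{u}{s}}=\den{s}[\ell\mapsto\den{u}],\quad
\den{V}=V,\quad
\den{\lkp{\ell}{s}}=\den{s}(\ell),
\]
and abbreviate $\den{s}(\ell)$ to $s(\ell)$.

\begin{lemma}\label{lem:lookup}
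For $\ell\in\dom(s)$, the equation $\lkp{\ell}{s}=V$ is provable if and only if
$V\equiv s(\ell)$.
\end{lemma}

\begin{proof}
The interpretation $\den{\cdot}$ is compositional and validates the five axioms,
which gives the only-if part. Conversely, $u=\den{u}$ is provable, by induction
on the size of $u$: if $u$ is not a value, then axiom 1 or 2 equates it to a
smaller lookup term with the same interpretation.
\end{proof}

The evaluation rule for $\mathit{get}_\ell$ in \cite{dLT} has the condition
$\lkp{\ell}{s}=V$. By Lemma \ref{lem:lookup} we may write $s(\ell)$ for this $V$.

\begin{definition}[Convergence]\label{def:convergence}
The relation $(M,s)\Downarrow(U,t)$ on closed terms and stores is generated by
the rules
\[
\frac{}{([V],s)\Downarrow(V,s)}
\qquad\qquad
\frac{(L,s)\Downarrow(W,s')\qquad (N[W/x],s')\Downarrow(U,t)}
     {(L\star\lambda x.N,s)\Downarrow(U,t)}
\]
\[
\frac{(N[s(\ell)/x],s)\Downarrow(U,t)}
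     {(\Get{\ell}{\lambda x.N},s)\Downarrow(U,t)}\ \ (\ell\in\dom(s))
\qquad\qquad
\frac{(N,\upd{\ell}{V}{s})\Downarrow(U,t)}
     {(\Put{\ell}{V}{N},s)\Downarrow(U,t)}
\]
A derivation by these rules is an \emph{evaluation}. We write $(M,s)\Downarrow$
if $(M,s)\Downarrow(U,t)$ for some \emph{result} $(U,t)$, and $M\Downarrow$ if
$(M,s)\Downarrow$ for all $s\in\Store^0$.
\end{definition}

There is one rule for each constructor, so by induction on evaluations $(M,s)$
has at most one result. Let $M(s)$ be that result, or $\bot$ if there is none.
The rules give
\begin{equation}\label{eq:eval}
\begin{array}{rcll}
[V](s) &=& (V,s),\\[1mm]
(L\star\lambda x.N)(s) &=& (N[W/x])(s') & \text{if } L(s)=(W,s'),\\[1mm]
(\Get{\ell}{\lambda x.N})(s) &=& (N[s(\ell)/x])(s)
   & \text{if } \ell\in\dom(s),\\[1mm]
(\Put{\ell}{V}{N})(s) &=& N(\upd{\ell}{V}{s}).
\end{array}
\end{equation}

\section{Intersection type assignment system}\label{sec:system}

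\begin{definition}[Types and subtyping]\label{def:types}
The types of values, stores, results and computations are, respectively,
\[
\begin{array}{rcl@{\qquad\quad}rcl}
\delta &::=& \delta\to\tau \mid \delta\wedge\delta' \mid \oD &
\sigma &::=& \rec{\ell}{\delta} \mid \sigma\wedge\sigma' \mid \oS\\[1mm]
\kappa &::=& \delta\times\sigma \mid \kappa\wedge\kappa' \mid \oC &
\tau &::=& \sigma\to\kappa \mid \tau\wedge\tau' \mid \oT .
\end{array}
\]
Subtyping $\leq$ is the least family of preorders, one for each sort, such that:
\begin{enumerate}
\item $\wedge$ is a greatest lower bound and $\omega$ is a greatest
element;\footnote{The rules displayed in \cite[\S 6]{dLT} omit
$\varphi\leq\varphi\wedge\varphi$. The text there specifies an inf-semilattice
with top and states that $\wedge$ is idempotent; we follow the text.}
\item both arrows are antitone on the left and monotone on the right, while
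$\rec{\ell}{\cdot}$ and $\times$ are monotone;
\item $\oD\leq\oD\to\oT$ and $\oT\leq\oS\to\oC$;
\item the following distribution laws hold:
\[
\begin{array}{rcl}
(\delta\to\tau)\wedge(\delta\to\tau') &\leq& \delta\to(\tau\wedge\tau'),\\
\rec{\ell}{\delta}\wedge\rec{\ell}{\delta'} &\leq&
   \rec{\ell}{\delta\wedge\delta'},\\
(\delta\times\sigma)\wedge(\delta'\times\sigma') &\leq&
   (\delta\wedge\delta')\times(\sigma\wedge\sigma'),\\
(\sigma\to\kappa)\wedge(\sigma\to\kappa') &\leq&
   \sigma\to(\kappa\wedge\kappa').
\end{array}
\]
\end{enumerate}
\end{definition}

We use $\varphi,\psi$ for types of any sort. Arrows associate to the right and
bind less tightly than $\wedge$ and $\times$. An empty intersection is the
$\omega$ of its sort. The domain of a store type is defined by
$\dom(\oS)=\emptyset$, $\dom(\rec{\ell}{\delta})=\{\ell\}$ and
$\dom(\sigma\wedge\sigma')=\dom(\sigma)\cup\dom(\sigma')$.

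\begin{definition}[Type assignment]\label{def:system}
A context $\Gamma$ is a finite map from variables to value types. The notation
$\Gamma,x:\delta$ presupposes $x\notin\dom(\Gamma)$. Judgments
$\Gamma\vdash V:\delta$ and $\Gamma\vdash M:\tau$ are derived by the rules
\[
\frac{}{\Gamma\vdash Q:\omega}\,(\omega)
\qquad
\frac{\Gamma\vdash Q:\varphi\quad\Gamma\vdash Q:\psi}
     {\Gamma\vdash Q:\varphi\wedge\psi}\,(\wedge)
\qquad
\frac{\Gamma\vdash Q:\varphi\quad\varphi\leq\psi}{\Gamma\vdash Q:\psi}\,(\leq)
\]
\[
\frac{}{\Gamma,x:\delta\vdash x:\delta}\,\rn{var}
\qquad
\frac{\Gamma,x:\delta\vdash N:\tau}
     {\Gamma\vdash\lambda x.N:\delta\to\tau}\,(\lambda)
\qquad
\frac{\Gamma\vdash V:\delta}
     {\Gamma\vdash[V]:\sigma\to\delta\times\sigma}\,\rn{unit}
\]
\[
\frac{\Gamma\vdash L:\sigma\to\delta'\times\sigma'\qquad
      \Gamma\vdash V:\delta'\to\sigma'\to\delta''\times\sigma''}
     {\Gamma\vdash L\star V:\sigma\to\delta''\times\sigma''}\,(\star)
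\]
\[
\frac{\Gamma,x:\delta\vdash N:\sigma\to\kappa}
     {\Gamma\vdash\Get{\ell}{\lambda x.N}:
        (\rec{\ell}{\delta}\wedge\sigma)\to\kappa}\,\rn{get}
\]
\[
\frac{\Gamma\vdash V:\delta\qquad
      \Gamma\vdash N:(\rec{\ell}{\delta}\wedge\sigma)\to\kappa\qquad
      \ell\notin\dom(\sigma)}
     {\Gamma\vdash\Put{\ell}{V}{N}:\sigma\to\kappa}\,\rn{set}
\]
\end{definition}

The system of \cite{dLT} also types stores, lookups and configurations. Those
rules cannot occur in a derivation whose subject is a value or a computation, so
they do not affect the theorem, and we shall not need them.

\section{The types of an evaluation}\label{sec:timed}

Fix an evaluation with $n$ nodes. Number them $0,\dots,n-1$ in the order in
which an interpreter starts them: a node comes before its premises, and the
whole subtree of a left premise comes before the right premise. We think of
these numbers as times, and write the judgment at node $i$ as
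\[
(M_i,s_i)\Downarrow(U_i,t_i).
\]
The subtree of node $i$ occupies an interval $i,\dots,r(i)-1$. We call $r(i)$
its \emph{return time}; thus $i<r(i)\leq n$. The first premise of $i$, if any,
is $i+1$, and the second, if any, is $r(i+1)$.

If $M_i\equiv L\star\lambda x.N$, we say that its second premise $j=r(i+1)$ is a
\emph{call} of the closed value $\lambda x.N$, with \emph{argument}
$W_j\equiv U_{i+1}$. In this case $M_j\equiv N[W_j/x]$ and $s_j\equiv t_{i+1}$.

\begin{definition}[Timed types]\label{def:timed}
For $i=n,n-1,\dots,0$, and for all $V\in\Val^0$ and $s\in\Store^0$, define
\[
\begin{array}{rcll}
\delta_i(V) &=& \bigwedge\{\,\delta_j(W_j)\to\tau_j \mid
   j>i \text{ and $j$ is a call of } V\,\},\\[1.5mm]
\sigma_i(s) &=& \bigwedge\{\,\rec{\ell}{\delta_i(s(\ell))} \mid
   \ell\in\dom(s)\,\},\\[1.5mm]
\kappa_i &=& \delta_{r(i)}(U_i)\times\sigma_{r(i)}(t_i) & (i<n),\\[1.5mm]
\tau_i &=& \sigma_i(s_i)\to\kappa_i & (i<n).
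\end{array}
\]
\end{definition}

The intersections are finite, and are taken in any fixed order. Each line refers
only to the lines above it or to times later than $i$, so the recursion is well
founded. It starts with $\delta_n(V)=\oD$.

Two facts are immediate. First, fewer calls remain as time passes, so
\begin{equation}\label{eq:mono}
\delta_i(V)\leq\delta_j(V)\quad\text{and}\quad\sigma_i(s)\leq\sigma_j(s)
\qquad\text{whenever } i\leq j .
\end{equation}
Second, a node has the same result and return time as its last premise, so
\begin{equation}\label{eq:last}
\kappa_j=\kappa_i\qquad\text{whenever $j$ is the last premise of $i$.}
\end{equation}

\begin{example}
Let $I\equiv\lambda y.[y]$. The computation
$M_0\equiv\Put{\ell}{I}{\Get{\ell}{\lambda x.[x]\star x}}$ stores $I$, reads it
back and applies it to itself. Its evaluation from $\emp$ has five nodes, with
\[
M_1\equiv\Get{\ell}{\lambda x.[x]\star x},\qquad
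M_2\equiv[I]\star I,\qquad M_3\equiv M_4\equiv[I].
\]
The only call is node $4$, a call of $I$ with argument $I$. Hence
$\delta_4(I)=\delta_5(I)=\oD$, and
\[
\delta_i(I)=\oD\to\rec{\ell}{\oD}\to\oD\times\rec{\ell}{\oD}
\qquad\text{for } i\leq3 .
\]
Without the times, the definition would be the circular equation
$\delta=\delta\to\rec{\ell}{\delta}\to\delta\times\rec{\ell}{\delta}$.
\end{example}

Say that $\Gamma$ \emph{matches $\rho$ at time $i$} if
$\Gamma(x)\leq\delta_i(\rho(x))$ for all $x\in\dom(\Gamma)$. By \eqref{eq:mono},
$\Gamma$ then matches $\rho$ at every time $j\geq i$, and
$\Gamma,x:\delta_j(W)$ matches $\rho^W_x$ at time $j$ for every $W\in\Val^0$.
The next lemma types every open term of which $M_i$ is an instance. This is why
no substitution will have to be undone.

\begin{lemma}[Typing an evaluation]\label{lem:timed}
Let $\Gamma$ match $\rho$ at time $i<n$. For all $V$ and $M$ whose free
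variables lie in $\dom(\Gamma)$:
\begin{enumerate}
\item $\Gamma\vdash V:\delta_i(V\rho)$;
\item if $M\rho\equiv M_i$, then $\Gamma\vdash M:\tau_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By downward induction on $i$. Assume both parts at all times $j$ with $i<j<n$,
for all contexts, substitutions and terms. Bound variables are chosen outside
$\dom(\Gamma)$.

\smallskip\noindent\textbf{Part 1.}
If $V$ is a variable, use $\rn{var}$ and $(\leq)$. Let $V\equiv\lambda x.N$, and
let $j>i$ be a call of $V\rho$. By \eqref{eq:subst} we have
$M_j\equiv N\rho^{W_j}_x$. Part 2 at time $j$ gives
$\Gamma,x:\delta_j(W_j)\vdash N:\tau_j$, so
$\Gamma\vdash V:\delta_j(W_j)\to\tau_j$ by $(\lambda)$. Collect these typings by
$(\wedge)$, or use $(\omega)$ if there is no such call.

\smallskip\noindent\textbf{Part 2.}
Only values are substituted, so $M$ and $M_i$ have the same outermost
constructor, and this determines the rule at node $i$. In each case we derive
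$\Gamma\vdash M:\sigma\to\kappa$ with $\sigma_i(s_i)\leq\sigma$ and
$\kappa\leq\kappa_i$. Then $\Gamma\vdash M:\tau_i$ follows by $(\leq)$.

\begin{description}
\item[\normalfont\emph{Case} ${M\equiv[V]}$.]
Here $U_i\equiv V\rho$ and $t_i\equiv s_i$. Part 1 and $\rn{unit}$ give
\[
\Gamma\vdash M:\sigma_i(s_i)\to\delta_i(U_i)\times\sigma_i(t_i),
\]
and the product is below $\kappa_i$ by \eqref{eq:mono}.

\item[\normalfont\emph{Case} $M\equiv L\star V$.]
Here $M_{i+1}\equiv L\rho$ and $s_{i+1}\equiv s_i$. The node $j=r(i+1)$ is a
call of $V\rho$, with $(W_j,s_j)=(U_{i+1},t_{i+1})$. Part 2 at time $i+1$
therefore reads
\[
\Gamma\vdash L:\sigma_{i+1}(s_i)\to\delta_j(W_j)\times\sigma_j(s_j).
\]
Since $j>i$, the arrow $\delta_j(W_j)\to\tau_j$ is a conjunct of
$\delta_i(V\rho)$. So Part 1, $(\leq)$ and \eqref{eq:last} give
\[
\Gamma\vdash V:\delta_j(W_j)\to\sigma_j(s_j)\to\kappa_i .
\]
As $\kappa_i$ is a product, $(\star)$ yields
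$\Gamma\vdash M:\sigma_{i+1}(s_i)\to\kappa_i$. Finally,
$\sigma_i(s_i)\leq\sigma_{i+1}(s_i)$ by \eqref{eq:mono}.

\item[\normalfont\emph{Case} $M\equiv\Get{\ell}{\lambda x.N}$.]
Here $\ell\in\dom(s_i)$ and $s_{i+1}\equiv s_i$. Put $W\equiv s_i(\ell)$ and
$\delta=\delta_{i+1}(W)$, so that $M_{i+1}\equiv N\rho^W_x$ by \eqref{eq:subst}.
Part 2 at time $i+1$ and \eqref{eq:last} give
$\Gamma,x:\delta\vdash N:\sigma_{i+1}(s_i)\to\kappa_i$. By $\rn{get}$,
\[
\Gamma\vdash M:(\rec{\ell}{\delta}\wedge\sigma_{i+1}(s_i))\to\kappa_i .
\]
The type $\rec{\ell}{\delta}$ is already a conjunct of $\sigma_{i+1}(s_i)$.
Hence $\sigma_i(s_i)\leq\rec{\ell}{\delta}\wedge\sigma_{i+1}(s_i)$ by
\eqref{eq:mono}.

\item[\normalfont\emph{Case} $M\equiv\Put{\ell}{V}{N}$.]
Here $M_{i+1}\equiv N\rho$ and $s_{i+1}\equiv\upd{\ell}{V\rho}{s_i}$. Put
\[
\delta=\delta_{i+1}(V\rho),\qquad
\sigma=\bigwedge\{\,\rec{\ell'}{\delta_{i+1}(s_i(\ell'))}\mid
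   \ell'\in\dom(s_i),\ \ell'\neq\ell\,\}.
\]
Then $\ell\notin\dom(\sigma)$ and
$\rec{\ell}{\delta}\wedge\sigma\leq\sigma_{i+1}(s_{i+1})$. Parts 1 and 2 at time
$i+1$, with $(\leq)$ and \eqref{eq:last}, give $\Gamma\vdash V:\delta$ and
$\Gamma\vdash N:(\rec{\ell}{\delta}\wedge\sigma)\to\kappa_i$. By $\rn{set}$ we
get $\Gamma\vdash M:\sigma\to\kappa_i$, and
$\sigma_i(s_i)\leq\sigma_{i+1}(s_i)\leq\sigma$.\qedhere
\end{description}
\end{proof}

\section{The characterization theorem}\label{sec:characterization}

The only-if part of the theorem is Lemma \ref{lem:timed} at time $0$.

\begin{lemma}\label{lem:onlyif}
If $M\in\Com^0$ and $(M,\emp)\Downarrow$, then ${}\vdash M:\oS\to\oD\times\oS$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:timed}.2 to the evaluation of $(M,\emp)$, with $i=0$, the
empty context and any $\rho$. Since $\sigma_0(\emp)=\oS$, we get
${}\vdash M:\oS\to\kappa_0$. The type $\kappa_0$ is a product, so
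$\kappa_0\leq\oD\times\oS$, and we conclude by $(\leq)$.
\end{proof}

For the if part we interpret types by sets, as in \cite[\S 9]{dLT}. We state the
clause for $\delta\to\tau$ on the body of the abstraction, which makes closure
under expansion unnecessary.

\begin{definition}[Computability]\label{def:computable}
Let $\sat{\varphi\wedge\psi}=\sat{\varphi}\cap\sat{\psi}$ in every sort, and
\[
\begin{array}{ll}
\sat{\oD}=\Val^0, &
\sat{\delta\to\tau}=\{\lambda x.N\in\Val^0\mid
   \forall W\in\sat{\delta}.\ N[W/x]\in\sat{\tau}\},\\[1.5mm]
\sat{\oS}=\Store^0, &
\sat{\rec{\ell}{\delta}}=\{s\in\Store^0\mid
   \ell\in\dom(s),\ s(\ell)\in\sat{\delta}\},\\[1.5mm]
\sat{\oC}=(\Val^0\times\Store^0)\cup\{\bot\}, &
\sat{\delta\times\sigma}=\sat{\delta}\times\sat{\sigma},\\[1.5mm]
\sat{\oT}=\Com^0, &
\sat{\sigma\to\kappa}=\{M\in\Com^0\mid
   \forall s\in\sat{\sigma}.\ M(s)\in\sat{\kappa}\}.
\end{array}
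\]
\end{definition}

\begin{lemma}\label{lem:leq}
If $\varphi\leq\psi$, then $\sat{\varphi}\subseteq\sat{\psi}$.
\end{lemma}

\begin{proof}
We check that inclusion of interpretations satisfies the four conditions of
Definition \ref{def:types}. Conditions 1 and 2 are immediate from the clauses.
Condition 3 holds because every closed value is an abstraction, and because
$M(s)\in\sat{\oC}$ for all closed $M$ and $s$. For condition 4, each clause asks
that a uniquely determined object belong to a set: this object is $N[W/x]$,
$s(\ell)$, a component of a pair, or $M(s)$. If it belongs to two sets, it
belongs to their intersection.
\end{proof}

\begin{lemma}\label{lem:computable}
If $\Gamma\vdash Q:\varphi$ and $\rho(x)\in\sat{\Gamma(x)}$ for all
$x\in\dom(\Gamma)$, then $Q\rho\in\sat{\varphi}$.
\end{lemma}

\begin{proof}
By induction on the typing derivation, for all $\rho$. Rules $(\omega)$,
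$(\wedge)$ and $\rn{var}$ are immediate, and $(\leq)$ is Lemma \ref{lem:leq}.
For the other rules we use the notation of Definition \ref{def:system}, and
compute by \eqref{eq:subst} and \eqref{eq:eval}.

\begin{description}
\item[\normalfont\emph{Case} $(\lambda)$.]
For every $W\in\sat{\delta}$, induction gives $N\rho^W_x\in\sat{\tau}$. Hence
$(\lambda x.N)\rho\in\sat{\delta\to\tau}$.

\item[\normalfont\emph{Case} $\rn{unit}$.]
By induction $V\rho\in\sat{\delta}$. For $s\in\sat{\sigma}$ we get
$(Q\rho)(s)=(V\rho,s)\in\sat{\delta\times\sigma}$.

\item[\normalfont\emph{Case} $(\star)$.]
Let $s\in\sat{\sigma}$. By induction $(L\rho)(s)=(W,s')$ with
$W\in\sat{\delta'}$ and $s'\in\sat{\sigma'}$. Also by induction,
$V\rho\equiv\lambda x.N$ with
$N[W/x]\in\sat{\sigma'\to\delta''\times\sigma''}$. Hence
$(Q\rho)(s)=(N[W/x])(s')\in\sat{\delta''\times\sigma''}$.

\item[\normalfont\emph{Case} $\rn{get}$.]
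Let $s\in\sat{\rec{\ell}{\delta}}\cap\sat{\sigma}$. Then $W\equiv s(\ell)$ is
defined and lies in $\sat{\delta}$, so $N\rho^W_x\in\sat{\sigma\to\kappa}$ by
induction. Hence $(Q\rho)(s)=(N\rho^W_x)(s)\in\sat{\kappa}$.

\item[\normalfont\emph{Case} $\rn{set}$.]
Let $s\in\sat{\sigma}$ and $s'\equiv\upd{\ell}{V\rho}{s}$. By induction
$V\rho\in\sat{\delta}$, so $s'\in\sat{\rec{\ell}{\delta}}$. Membership in
$\sat{\sigma}$ depends only on the locations in $\dom(\sigma)$, and $\ell$ is
not one of them, so $s'\in\sat{\sigma}$ too. The induction hypothesis for $N$
gives $(Q\rho)(s)=(N\rho)(s')\in\sat{\kappa}$.\qedhere
\end{description}
\end{proof}

\begin{theorem}[Characterization of convergence]\label{thm:main}
For every $M\in\Com^0$,
\[
M\Downarrow\quad\Longleftrightarrow\quad{}\vdash M:\oS\to\oD\times\oS .
\]
\end{theorem}

\begin{proof}
If $M\Downarrow$, then $(M,\emp)\Downarrow$ and Lemma \ref{lem:onlyif} applies.
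Conversely, the typing gives $M\in\sat{\oS\to\oD\times\oS}$ by Lemma
\ref{lem:computable}. So $M(s)\in\Val^0\times\Store^0$ for every
$s\in\Store^0$, which means that $M\Downarrow$.
\end{proof}

Lemma \ref{lem:onlyif} assumes convergence from $\emp$ only. Thus we have also
proved that $(M,\emp)\Downarrow$ implies $M\Downarrow$, a fact explained
informally in \cite[\S 4]{dLT}.

\section{Discussion and Related Work}\label{sec:related}

The calculus, the type system and Theorem \ref{thm:main} are due to de'Liguoro
and Treglia \cite{dLT}. Their proof of the only-if part goes through:
\begin{itemize}
\item a small-step semantics and its equivalence with the big-step one (\S 4);
\item a description of subtyping between intersections of arrows, and a
generation lemma in ten parts (\S 8);
\item a lemma that recovers typings of $M$ and $V$ from a typing of $M[V/x]$
(\S 8);
\item the rearrangement of store terms, and the behaviour of their typings under
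update and provable equality (\S\S 3 and 8);
\item subject expansion for typed configurations (\S 8).
\end{itemize}
Definition \ref{def:timed} and Lemma \ref{lem:timed} replace all of these. The
saving is not due to the use of big-step semantics alone. An expansion argument
on big-step derivations would still have to undo substitutions, by a separate
induction that merges the types of the copies of a value and adjusts the
contexts accordingly. Here all copies have the same type at the same time, by
definition, and not even weakening is needed. We do not reprove the type
invariance theorems of \cite{dLT}, which are of independent interest.

We claim no new idea for the if part. It is Tait's computability method
\cite{Tait}, which \cite{dLT} adapts to $\limp$ from Krivine's saturated sets
\cite{Krivine}. Lemmas \ref{lem:leq} and \ref{lem:computable} are shorter
versions of the two corresponding lemmas in \cite[\S 9]{dLT}, without the
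passage through small-step reduction. Lemma \ref{lem:lookup} likewise
corresponds to the first two lemmas of \cite[\S 3]{dLT}.

The closest later results concern different type systems. Gavazzo, Treglia and
Vanoni \cite{GTV} treat algebraic effects with idempotent monadic intersection
types, using subject expansion in one direction and logical relations in the
other. Alves, Kesner and Ramos \cite{AKR} give a non-idempotent system for global
store, and Heijltjes \cite{Heijltjes} gives one for the Functional Machine
Calculus, which encodes store. Both obtain typings by inverse substitution and
expansion. They prove termination by a measure on derivations that decreases
along evaluation. That argument does not apply to the present system, where
substitution duplicates derivations. To deduce Theorem \ref{thm:main} from their
results, one would also need translations between the systems.

The general idea of reading intersection types off an execution is known.
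Kobayashi \cite{Kobayashi} extracts types from reductions of a higher-order
recursion scheme, according to the later uses of each term. Kobayashi and Ong
\cite{KO} use such an extraction to prove completeness of their type system.
There the terms are simply typed and there is no store. Describing a function by
a finite table of calls, with smaller tables nested inside to allow
self-application, is the idea behind the graph models of Plotkin and Engeler; see
Siek \cite{Siek}. Breaking a circular definition by counting evaluation steps is
familiar from step-indexing \cite{AM}, where the index stratifies the meaning of
given types. What we add is the construction of one finite type for each closed
value and each time, which covers the contents of the store as well, and its
verification by the single induction of Lemma \ref{lem:timed}. We know of no
earlier proof of Theorem \ref{thm:main} along these lines.

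\section{Conclusion}

The characterization of convergence in $\limp$ rests on two inductions. One runs
backwards over the times of an evaluation and builds a typing from explicitly
given types. The other runs over a typing and shows that an evaluation exists.
Neither requires that types be invariant under reduction or expansion.

\end{document}
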